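\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{stripthm}{Strip Theorem}
\newtheorem*{versthm}{Versality Theorem}
\newtheorem*{obsthm}{Obstruction Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\NF}{\mathfrak N}
\newcommand{\Aut}{\mathtt{Aut}_k}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Normal forms for saddle-node vector fields]{Analytic normal forms for saddle-node vector fields, convergent or not}
\author{Claude}
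\date{Autonomous unpublished manuscript}

\begin{abstract}
We give essentially unique analytic normal forms for all germs of a planar holomorphic saddle-node vector field, in every codimension and whether or not the formal separatrix converges. They extend the forms of Sch\"afke and Teyssier by one polynomial and by counterterms, which are determined by the free parameters. We prove that no extension defined by a set of monomials is essentially unique. We also give two purely monomial forms. One is unique but involves a large integer depending on the germ; the other serves for all germs but is not unique.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A classification by invariants tells when two dynamical systems are the same, but it does not exhibit any of them. The complementary problem is to single out, in each conjugacy class, a system that is as simple as possible. We treat this problem for holomorphic vector fields near a saddle-node singularity in $\C^2$. As in \cite{ST}, we speak of essentially unique normal forms for a family which meets each class exactly once, up to a finite-dimensional group.

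The analytic classification of saddle-nodes is due to \textsc{J.~Martinet} and \textsc{J.-P.~Ramis} \cite{MR} for foliations, and to \textsc{Yu.~Meshcheryakova}, \textsc{S.~Voronin} \cite{MV} and \textsc{L.~Teyssier} \cite{Tey04} for vector fields. Essentially unique normal forms are known when the formal separatrix converges. They were found by \textsc{J.~\'Ecalle} \cite{Ec85} and \textsc{F.~Loray} \cite{Lor} for foliations of codimension $1$, by \textsc{R.~Sch\"afke} and \textsc{L.~Teyssier} \cite{ST} for vector fields of any codimension, and by \textsc{C.~Rousseau} and \textsc{L.~Teyssier} \cite{RT} for unfoldings.

A generic saddle-node is divergent, however, and then less is known. Simple analytic forms were announced in 1983 by \textsc{A.~Bruno} and \textsc{P.~Elizarov} (see the account in \cite{Lor}). Loray proved that every saddle-node foliation of codimension $1$ is defined by some $x^2\partial_x+(y+xf(y))\partial_y$, and he observed that this form is not unique. \'Ecalle's canonical-spherical synthesis \cite{Ec03} selects a representative once an auxiliary parameter, the twist, is large enough in terms of the germ. It does not describe the family of representatives; see the discussion in \cite{Tey22}, where the twist is applied to resonant saddles.

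One would like a family of models with three properties: it does not depend on the germ to be normalized, it is essentially unique, and it is described by a list of monomials. Among convergent saddle-nodes the family of \cite{ST} has all three. We show that for arbitrary saddle-nodes any two of them can be achieved, and that no extension of that family achieves all three.

\subsection{Statement of the results}

A \textbf{saddle-node} is a germ of a holomorphic vector field with an isolated singularity at $0\in\C^2$, whose linear part has exactly one non-zero eigenvalue. It is formally conjugate to $P(x)X_0$, where
\[
X_0:=x^{k+1}\partial_x+\lambda\,y\,\partial_y,\qquad \lambda:=1+\mu x^k ,
\]
and $P$ is a polynomial of degree at most $k$ with $P(0)\neq0$. The letter $P$ always denotes such a polynomial. \emph{The formal orbital modulus $(k,\mu)\in\N_{>0}\times\C$ is arbitrary, and is fixed throughout the article.} The saddle-node is \textbf{convergent} if its formal separatrix tangent to the kernel of the linear part converges, and \textbf{divergent} otherwise.

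Let $\Aut$ be the group of maps $(x,y)\mapsto(\alpha x,cy)$ with $\alpha^k=1$ and $c\ne0$. Let $\NF$ be the space of convergent series $R(x,u)=\sum_{n>0}R_n(x)u^n$ whose coefficients $R_n$ are polynomials of degree less than $k$. The result we extend is the following.

\begin{thm}[{\cite[Main Theorem and the remark following it]{ST}}]\label{thm:ST}
Let $\sigma\in\N$ satisfy $\sigma+\mu\notin\R_{\le0}$. Every convergent saddle-node is analytically conjugate to a vector field
\begin{equation}\label{eq:ST}
\frac{P}{1+xP\,G(x,x^\sigma y)}\Bigl(X_0+xy\,R(x,x^\sigma y)\,\partial_y\Bigr),\qquad R,G\in\NF .
\end{equation}
Two such fields are analytically conjugate if and only if they are conjugate by an element of $\Aut$.
\end{thm}

Our main result removes the convergence hypothesis and keeps the same $\sigma$.

\begin{mainthm}
Let $\sigma\ge0$ and $m>k$ be integers with $\sigma+\mu\notin\R_{\le0}$ and $m-\mu\notin\R_{\le0}$. To each $(Q,R,G)\in\C[x]_{<k}\times\NF\times\NF$ one can associate two convergent series $A,B\in\C[x]_{<k}\{\xi,u\}$, the \textbf{counterterms}, so that the vector fields
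\begin{equation}\label{eq:NF}
Z_{P,Q,R,G}:=\frac{P}{1+xP\,(G+\xi B)}\Bigl(X_0+\bigl(xyR+x^mQ+x^{m+1}A\bigr)\partial_y\Bigr),
\end{equation}
in which $\xi=x^{\sigma+m}$ and $u=x^\sigma y$, have the following properties.
\begin{enumerate}
\item Every saddle-node is analytically conjugate to some $Z_{P,Q,R,G}$.
\item Two of these fields are analytically conjugate if and only if they are conjugate by an element of $\Aut$.
\item The coefficients of $\xi^iu^l$ in $A$ and $B$ are universal polynomials in the coefficients of $Q$ and of the $R_n,G_n$ with $n\le i+l+1$. They are homogeneous of degree $i+1$ in $Q$.
\item $Z_{P,Q,R,G}$ is convergent if and only if $Q=0$, in which case it equals \eqref{eq:ST}.
\end{enumerate}
\end{mainthm}

The counterterms are computed recursively, each coefficient by finitely many Cauchy integrals. We have no closed formula for them. It is natural to ask whether they can simply be omitted, that is, whether Theorem~\ref{thm:ST} extends to divergent germs by allowing more monomials. The answer is negative for every $(k,\mu)$.

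\begin{obsthm}
Let $\mathcal E\subset\N_{>0}\times\N$, and consider the family of all $X_0+g\,\partial_y$ with $g=\sum_{(j,l)\in\mathcal E}g_{j,l}x^jy^l$ convergent. Suppose that it contains a divergent saddle-node, and that it contains all the fields $X_0+xyR(x,x^\sigma y)\partial_y$, $R\in\NF$, for some $\sigma$ as in Theorem~\ref{thm:ST}. Then it contains two fields whose foliations are analytically conjugate, but not by an element of $\Aut$.
\end{obsthm}

The counterterms can nevertheless be omitted if $\sigma$ is allowed to depend on the germ. For $f=\sum f_{j,l}x^jy^l$ put
\[
|f|_{\sigma,\rho}:=\sum|f_{j,l}|\,\sigma^{-j/k}\rho^{\,l}.
\]

\begin{defn}\label{def:strip}
A \textbf{strip form} of slope $\sigma\ge1$ is a vector field
\[
\frac{P}{1+xP\,G(x,x^\sigma y)}\bigl(X_0+N\partial_y\bigr),\qquad N=x^{\sigma+1}Q(x)+xy\,R(x,x^\sigma y),
\]
with $Q\in\C[x]_{<k}$ and $R,G\in\NF$. It is \textbf{reduced} if, for some $\rho>0$,
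\[
|N|_{\sigma,\rho}\le\rho\,\sigma^{-2}\qquad\text{and}\qquad|G(x,x^\sigma y)|_{\sigma,\rho}<\infty .
\]
\end{defn}

This condition is invariant under $\Aut$, and it always holds when $Q=0$.

\begin{stripthm}
\leavevmode
\begin{enumerate}
\item Let $Z$ be a saddle-node. For every sufficiently large integer $\sigma$, the field $Z$ is analytically conjugate to a reduced strip form of slope $\sigma$.
\item There is $\sigma_0=\sigma_0(k,\mu)$ such that, for $\sigma\ge\sigma_0$, every analytic conjugacy between two reduced strip forms of slope $\sigma$ is an element of $\Aut$ composed with the flow at a constant time.
\end{enumerate}
\end{stripthm}

Finally, if uniqueness is not required, one additional monomial suffices, whatever the value of $\mu$.

\begin{versthm}
Every saddle-node is analytically conjugate to a vector field
\[
\frac{P}{1+xP\,G(x,y)}\Bigl(X_0+\bigl(x^k+xy\,R(x,y)\bigr)\partial_y\Bigr),\qquad R,G\in\NF .
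\]
\end{versthm}

\begin{rem}
\leavevmode
\begin{enumerate}
\item For foliations of codimension $k=1$, the Versality Theorem is \cite[Theorem~1]{Lor}. Our proof adapts Loray's gluing method.
\item The proof of the Obstruction Theorem shows that, for any $\sigma$ as in Theorem~\ref{thm:ST}, uniqueness fails in the Strip Theorem if the word ``reduced'' is deleted. We do not claim that the threshold $\sigma^{-2}$ is optimal.
\end{enumerate}
\end{rem}

\subsection{Description of the techniques and outline of the article}

\subsubsection{Normal forms with counterterms: Section~\ref{sec:main}}
We realize a given modulus by iterating a Cauchy-Heine transform on infinite spiraling sectors, which is the method of \cite{ST}. There the iteration converges because $y$ can be taken small. In the divergent case the sectorial separatrices are not small on infinite sectors, so the transition maps would have to be evaluated outside their discs of convergence. We avoid this by writing the separatrices as $x^m$ times a bounded function and treating that factor as an independent small variable. The problem is then solved in three variables $(x,\xi,u)$, and the solution is restricted to an invariant surface.

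\subsubsection{Strip forms: Section~\ref{sec:strip}}
This section does not use the classification. We solve the conjugacy equation by contraction in an algebra of power series whose weight has a corner along the line of slope $\sigma$. The corner makes the inverse of the linearized operator gain a full derivative. The large integer $\sigma$ plays a role similar to that of \'Ecalle's twist.

\subsubsection{Fixed monomial families: Section~\ref{sec:fixed}}
We prove the Versality Theorem by gluing. For the Obstruction Theorem we show that a single monomial of high degree can cancel the divergence caused by $x^m\partial_y$.

\subsection{Notations and basic definitions}\label{sub:notation}

\begin{itemize}
\item $X\cdot f$ is the Lie derivative of $f$ along $X$, and $\Psi^*X:=\mathrm D\Psi^{-1}(X\circ\Psi)$.
\item $\C[x]_{<k}\{\xi,u\}$ is the space of germs in $(x,\xi,u)$ which are polynomials of degree less than $k$ in $x$.
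\item For a germ, $O(x^p)$ means divisible by $x^p$. The letter $C$ denotes positive constants.
\item If $X(0)=0$ and $T$ is a germ of a function, $\Phi_X^T$ sends a point $p$ to its image under the flow of $X$ at time $T(p)$. It is a germ of a biholomorphism, and $(\Phi_X^T)^*X=X/(1+X\cdot T)$.
\end{itemize}
Applying the last formula to $VX$ gives the change of time of \cite{Tey04}: for units $U$ and $V$,
\begin{equation}\label{eq:time}
X\cdot T=\frac1U-\frac1V\quad\Longrightarrow\quad(\Phi^T_{VX})^*(VX)=UX .
\end{equation}

\begin{defn}
The field $U\,(X_0+g\,\partial_y)$ is \textbf{prepared} if $g$ lies in the ideal $(x^{k+1},xy^2)$ and $1/U-1/P$ lies in the ideal $(x^{k+1},xy)$ for some $P$.
\end{defn}

\begin{lem}\label{lem:prep}
Every saddle-node is analytically conjugate to a prepared field with $g=O(x^{4k})$ and $1/U-1/P=O(x^{k+1})$.
\end{lem}

\begin{proof}
By Dulac's theorem \cite{Dul} (see also \cite[Introduction]{Lor}), the field is conjugate to $UX$, where $X=X_0+g\partial_y$ and $g$ is divisible by any prescribed power of $x$. Let $P$ be the $k$-jet of $U(x,0)$ and put $h:=1/U-1/P$, so that $h(x,0)=O(x^{k+1})$. Choose a germ $T$ with $\lambda y\,\partial_yT=h-h(x,0)$. Then $1/U-X\cdot T=1/P+O(x^{k+1})$, and \eqref{eq:time} concludes.
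\end{proof}

\section{Normal forms with counterterms}\label{sec:main}

In this section $\sigma$ and $m$ are as in the Main Theorem.

\subsection{Sectorial decomposition and the modulus}

The hypotheses on $\sigma$ and $m$ allow us to fix $\tau\in\R$ such that
\[
-\sigma<\kappa:=\Re\mu-\tau\,\Im\mu<m .
\]
Put $\vartheta(x):=\arg x-\tau\log\max(1,|x|)$. A curve $\vartheta=\mathrm{const}$ will be called a \textbf{ray}; it is straight in the unit disc and spirals outside. Let $\Sigma(\theta,\gamma):=\{x\neq0:|\vartheta(x)-\theta|<\gamma\}$. With $\beta:=\frac{\pi}{4k}$ and $\theta_j:=\frac{2\pi j}{k}$ we define
\begin{gather*}
V^j:=\Sigma(\theta_j,5\beta),\qquad W^j:=\Sigma(\theta_j+4\beta,5\beta),\qquad V^{j,\pm}:=\Sigma(\theta_j\pm2\beta,3\beta),\\
V^{j,s}:=\Sigma(\theta_j+4\beta,\beta),\qquad V^{j,n}:=\Sigma(\theta_j,\beta).
\end{gather*}
Indices are taken modulo $k$, and a sector which overlaps itself is spread over the Riemann surface of the logarithm. The \textbf{saddle part} $V^{j,s}$ is the overlap of $V^j$ and $V^{j+1}$. The \textbf{node part} $V^{j,n}$ is the overlap of $W^{j-1}$ and $W^j$. Moreover $V^{j,+}\subset V^j\cap W^j$ and $V^{j,-}\subset V^j\cap W^{j-1}$.

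On $V^j$ let
\[
E_j(x):=\exp\Bigl(\mu(\log x-\ii\theta_j)-\frac1{kx^k}\Bigr).
\]
Then $x^{k+1}E_j'=\lambda E_j$, and $E_{j+1}=e^{-2\ii\pi\mu/k}E_j$ on $V^{j,s}$. At infinity $|E_j|$ is comparable to $|x|^\kappa$. At $0$, the function $E_j$ is flat on the node part and $1/E_j$ is flat on the saddle part. Put $\varepsilon:=\min(\sigma+\kappa,m-\kappa)>0$ and $\omega(x):=\min(|x|^2,|x|^{-\varepsilon})$. We obtain
\begin{equation}\label{eq:omega}
|x^{\sigma}E_j|^{-1}\le C\omega\ \text{ on }V^{j,s},\qquad|x^{-m}E_j|\le C\omega\ \text{ on }V^{j,n}.
\end{equation}

We use the classification in the following form.

\begin{thm}[\cite{MR,Tey04}, and \cite{MV} for $k=1$]\label{thm:class}
Let $Z=UX$, with $X=X_0+g\partial_y$, be prepared. For $x\in V^{j,\pm}$ and $(x,y)$ small, there are unique holomorphic functions $\phi^{j,\pm}=y+O(x)$ and $T^{j,\pm}=O(x)$ such that
\[
X\cdot\phi^{j,\pm}=\lambda\,\phi^{j,\pm},\qquad X\cdot T^{j,\pm}=\frac1U-\frac1P .
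\]
Put $H^{j,\pm}:=\phi^{j,\pm}/E_j$. There are $a_j\in\C$ and $\varphi^j,f^j\in h\C\{h\}$ such that
\begin{align*}
H^{j,+}&=H^{j,-}+a_j, & T^{j,+}&=T^{j,-} &&\text{over }V^{j,n},\\
H^{j+1,-}&=H^{j,+}\exp\Bigl(\tfrac{2\ii\pi\mu}k+\varphi^j(H^{j,+})\Bigr), & T^{j+1,-}&=T^{j,+}+f^j(H^{j,+}) &&\text{over }V^{j,s}.
\end{align*}
Call $\mathfrak m=(P,a,\varphi,f)$ the \textbf{modulus} of $Z$. If $\Theta(x,y)=(\alpha x,cy)$ with $\alpha=e^{\ii\theta_p}$, the modulus of $\Theta^*Z$ is
\[
\Theta^*\mathfrak m:=\bigl(P(\alpha x),\ a_{j+p}/c,\ \varphi^{j+p}(ch),\ f^{j+p}(ch)\bigr).
\]
Two prepared fields are analytically conjugate if and only if their moduli lie in the same orbit of $\Aut$. The field $Z$ is convergent if and only if $a=0$.
\end{thm}

\subsection{The Cauchy-Heine transform}

The next lemma is a variant of the transform used in \cite[Section~2.2]{ST}.

\begin{lem}\label{lem:CH}
Let $v^j$ be holomorphic on $V^{j,s}$ with $|v^j|\le\omega$. There are functions $I^j$, holomorphic on $V^j$ and linear in $v$, such that $I^{j+1}-I^j=v^j$. They tend to $0$ at infinity and have a common limit $I(0)$ at $0$, and
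\[
|I^j|\le C,\qquad|I^j-I(0)|\le C\min(1,|x|),
\]
with $C$ independent of $v$. The same holds for the sectors $W^j$ and their overlaps.
\end{lem}

\begin{proof}
Let $\gamma_j$ be the central ray of $V^{j,s}$, oriented away from $0$. Between $\gamma_{j-1}$ and $\gamma_j$ define
\[
I^j(x):=\frac1{2\ii\pi}\sum_\ell\int_{\gamma_\ell}\frac{v^\ell(z)}{z-x}\,\dd z .
\]
Moving the rays inside the saddle parts extends $I^j$ to $V^j$, and the residue theorem gives the jump relation.

For a given $x$ we can move each ray to a $\vartheta$-distance at least $\beta/2$ from $x$, at the cost of at most one residue $\pm v^\ell(x)$. The map $z\mapsto|z|e^{\ii\vartheta(z)}$ is bi-Lipschitz, so $|z|+|x|\le C|z-x|$ on the new rays. Hence
\[
|I^j(x)|\le\omega(x)+C\int_0^\infty\frac{\omega(t)}{t+|x|}\,\dd t,\qquad
|I^j(x)-I(0)|\le\omega(x)+C|x|\int_0^\infty\frac{\omega(t)}{t^2}\,\dd t ,
\]
and all the claims follow.
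\end{proof}

We write $\mathcal C(v):=(I^j-I(0))_j$. By the theorems of Riemann and Liouville, two bounded collections with the same jumps differ by a constant. Thus $I$ is characterized by its vanishing at infinity, and $\mathcal C(v)$ by its vanishing at $0$. Holomorphic dependence on parameters is preserved. By Cauchy's inequalities, $x\partial_x\mathcal C(v)$ obeys the same bound as $\mathcal C(v)$ on slightly narrower sectors, which still cover $\C\setminus\{0\}$. Likewise $x\partial_xI$ is bounded there and tends to $0$ at infinity.

\subsection{Construction of a vector field with given modulus}

Fix any $\mathfrak m=(P,a,\varphi,f)$ with $a\in\C^k$ and $\varphi,f\in(h\C\{h\})^k$. We begin with the translations. By \eqref{eq:omega} and Lemma~\ref{lem:CH} there are unique bounded holomorphic functions $s^j$ on $W^j$, tending to $0$ at infinity, with
\[
s^{j-1}-s^j=a_jx^{-m}E_j\qquad\text{on }V^{j,n}.
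\]

\begin{lem}\label{lem:Q}
The function $Q:=x^{k+1}(s^j)'+(mx^k-\lambda)s^j$ does not depend on $j$ and is a polynomial of degree less than $k$. The linear map $a\mapsto Q$ is an isomorphism from $\C^k$ onto $\C[x]_{<k}$.
\end{lem}

\begin{proof}
The jumps $x^{-m}E_j$ solve the homogeneous equation, so $Q$ is holomorphic on $\C\setminus\{0\}$. It is bounded near $0$ and is $o(x^k)$ at infinity, which gives the first claim. If $Q=0$ then $s^j$ is a multiple of $x^{-m}E_j$. Since $s^j$ is bounded on $V^{j,s}$, it vanishes, and so $a=0$.
\end{proof}

We now introduce two independent variables $(\xi,u)$. For a collection $F=(F^j)$ of functions of $(x,\xi,u)$ with $x\in V^j$, put
\[
D^{j,+}:=u+F^j-\xi s^j,\qquad D^{j,-}:=u+F^j-\xi s^{j-1},\qquad h^j:=\frac{D^{j,+}}{x^\sigma E_j}.
\]

\begin{prop}\label{prop:F}
For small $\delta>0$ there is a collection $F$, holomorphic for $|\xi|,|u|<\delta$, such that
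\begin{equation}\label{eq:fix}
F=\mathcal C(v),\qquad v^j:=D^{j,+}\bigl(\exp\varphi^j(h^j)-1\bigr).
\end{equation}
It satisfies $|F^j|\le C\min(1,|x|)\max(|\xi|,|u|)^2$, and it is the only solution of \eqref{eq:fix} of order at least $2$ in $(\xi,u)$.
\end{prop}

\begin{proof}
Consider the holomorphic collections with $|F^j|\le\delta$. Over $V^{j,s}$ we have $|D^{j,+}|\le C\delta$ and, by \eqref{eq:omega}, $|h^j|\le C\delta\omega\le C\delta$. So for small $\delta$ the function $v^j$ is defined and $|v^j|\le C\delta^2\omega$. Its derivative with respect to $F^j$ is bounded by $C\delta\omega$. By Lemma~\ref{lem:CH}, the map $F\mapsto\mathcal C(v)$ is a contraction of this ball for small $\delta$.

The function $v^j$ is of order at least $2$ in $D^{j,+}$. Hence the iterates of $0$, and their limit $F$, are of order at least $2$ in $(\xi,u)$. The estimate follows from Lemma~\ref{lem:CH} and the Schwarz lemma. For the same reason, \eqref{eq:fix} expresses the homogeneous part of degree $d$ of $F$ in terms of the parts of lower degree. This gives uniqueness.
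\end{proof}

By construction
\begin{equation}\label{eq:jumps}
D^{j,+}-D^{j,-}=a_j\,\xi x^{-m}E_j\ \text{ over }V^{j,n},\qquad
D^{j+1,-}=D^{j,+}\exp\varphi^j(h^j)\ \text{ over }V^{j,s}.
\end{equation}
Put $\lambda_\sigma:=\lambda+\sigma x^k$ and $\mathcal X_0:=x^{k+1}\partial_x+(\sigma+m)x^k\xi\partial_\xi$. Shrink $\delta$ so that $|\partial_uF^j|\le\frac12$, and define
\[
\mathcal X^j:=\mathcal X_0+b^j\partial_u,\qquad
b^j:=\frac{\lambda_\sigma(u+F^j)+\xi Q-\mathcal X_0\cdot F^j}{1+\partial_uF^j}.
\]
Define also $T=(T^j):=\mathcal C\bigl((f^j(h^j))_j\bigr)$. This makes sense for small $\delta$, since $|f^j(h^j)|\le C\omega$.

\begin{prop}\label{prop:glue}
The fields $\mathcal X^j$ are the restrictions of a single field $\mathcal X=\mathcal X_0+b\,\partial_u$, and $\mathcal X\cdot D^{j,\pm}=\lambda_\sigma D^{j,\pm}$. There are $R,G\in\NF$ and $A,B\in\C[x]_{<k}\{\xi,u\}$ such that
\[
b=\lambda_\sigma u+\xi Q+x\,(uR+\xi A),\qquad\mathcal X\cdot T^j=x\,(G+\xi B).
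\]
\end{prop}

\begin{proof}
The coefficient $b^j$ is the only one for which $Y=u+F^j$ satisfies
\begin{equation}\label{eq:affine}
\mathcal X^j\cdot Y=\lambda_\sigma Y+\xi Q .
\end{equation}
By Lemma~\ref{lem:Q}, the functions $\xi s^j$ and $\xi s^{j-1}$ also satisfy \eqref{eq:affine}. Hence $\mathcal X^j\cdot D^{j,\pm}=\lambda_\sigma D^{j,\pm}$, and $h^j$ is a first integral of $\mathcal X^j$. Over $V^{j,s}$, the second relation in \eqref{eq:jumps} now gives $\mathcal X^j\cdot D^{j+1,-}=\lambda_\sigma D^{j+1,-}$. Therefore $Y=u+F^{j+1}$ satisfies \eqref{eq:affine} too, and $b^j=b^{j+1}$.

The function
\[
b-\lambda_\sigma u-\xi Q=\frac{\lambda_\sigma F^j-\mathcal X_0\cdot F^j-(\lambda_\sigma u+\xi Q)\,\partial_uF^j}{1+\partial_uF^j}
\]
is thus holomorphic for $x\neq0$. It is $O(|x|)$ at $0$ and $O(|x|^k)$ at infinity, so it is $x$ times a polynomial in $x$ of degree less than $k$. It is also of order at least $2$ in $(\xi,u)$. Separating the terms free of $\xi$ gives $R$ and $A$.

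The jumps $f^j(h^j)$ of $T$ are first integrals, so $\mathcal X\cdot T^j$ does not depend on $j$. It has the same bounds in $x$ as above and vanishes for $\xi=u=0$. This gives $G$ and $B$.
\end{proof}

Let $\mathcal S(\mathfrak m)=UX$ be the vector field given by the right-hand side of \eqref{eq:NF} with these $P,Q,R,G,A,B$. It is prepared because $m>k$.

\begin{prop}\label{prop:section}
The modulus of $\mathcal S(\mathfrak m)$ is $\mathfrak m$. Moreover $\mathcal S(\Theta^*\mathfrak m)=\Theta^*\mathcal S(\mathfrak m)$ for all $\Theta\in\Aut$.
\end{prop}

\begin{proof}
The map $\iota(x,y):=(x,x^{\sigma+m},x^\sigma y)$ sends $X$ to $\mathcal X$. It sends a neighborhood of $0$ into $\{|\xi|,|u|<\delta\}$. Put
\[
\phi^{j,\pm}:=x^{-\sigma}D^{j,\pm}\circ\iota,\qquad T^{j,\pm}:=T^j\circ\iota .
\]
The estimate of Proposition~\ref{prop:F} gives $\phi^{j,\pm}=y+O(x)$, and $T^{j,\pm}=O(x)$. By Proposition~\ref{prop:glue} these are the functions of Theorem~\ref{thm:class}. We have $H^{j,+}=h^j\circ\iota$. The relations \eqref{eq:jumps} and $T^{j+1}-T^j=f^j(h^j)$ then say that the modulus is $\mathfrak m$.

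Let $\Theta=(\alpha x,cy)$ with $\alpha=e^{\ii\theta_p}$, and lift it to $\hat\Theta:=(\alpha x,\alpha^{\sigma+m}\xi,\alpha^\sigma cu)$. Since $E_{j+p}(\alpha x)=E_j(x)$, the functions
\[
c^{-1}\alpha^ms^{j+p}(\alpha x),\qquad(\alpha^\sigma c)^{-1}F^{j+p}\circ\hat\Theta,\qquad T^{j+p}\circ\hat\Theta
\]
have the jumps and the normalizations which characterize $s^j$, $F^j$, $T^j$ for the modulus $\Theta^*\mathfrak m$. The second claim follows.
\end{proof}

\subsection{Free parameters and uniqueness}

Let $\varphi_n,f_n\in\C^k$ be the coefficients of $h^n$ in $\varphi$ and $f$. We record two consequences of the recursion in Proposition~\ref{prop:F}.
\begin{itemize}
\item[(i)] The terms of degree $d$ in $(\xi,u)$ of $b$ and $\mathcal X\cdot T^j$ depend polynomially on $a$ and on the $\varphi_n,f_n$ with $n\le d$.
\item[(ii)] The variables $a$ and $\xi$ enter only through their product. In particular $(R,G)$ depends only on $(\varphi,f)$, and $A=B=0$ when $a=0$.
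\end{itemize}

\begin{lem}\label{lem:bij}
The map $(\varphi,f)\mapsto(R,G)$ is a bijection from $(h\C\{h\})^{2k}$ onto $\NF^2$. The pair $(\varphi_n,f_n)$ is a polynomial in the coefficients of $R_1,G_1,\dots,R_n,G_n$.
\end{lem}

\begin{proof}
The field $\mathcal S(1,0,\varphi,f)$ is \eqref{eq:ST} with $P=1$, and it determines $(\varphi,f)$ by Proposition~\ref{prop:section}. So the map is injective.

Conversely let $Z$ be any field \eqref{eq:ST} with $P=1$. It is prepared and convergent, so its modulus is of the form $\mathfrak m=(1,0,\varphi,f)$. Then $Z$ and $\mathcal S(\mathfrak m)$ are conjugate and both have the form \eqref{eq:ST}. By Theorem~\ref{thm:ST}, $Z=\Theta^*\mathcal S(\mathfrak m)=\mathcal S(\Theta^*\mathfrak m)$ for some $\Theta\in\Aut$. So the map is surjective.

By the recursion, $(R_n,G_n)=\Lambda_n(\varphi_n,f_n)+\cdots$, where $\Lambda_n$ is a linear map between spaces of dimension $2k$. The dots stand for a polynomial without constant term in the $\varphi_i,f_i$ with $i<n$. Suppose that $\Lambda_1,\dots,\Lambda_{n-1}$ are invertible. Applying surjectivity to the pairs $(R,G)$ of order at least $n$ shows that $\Lambda_n$ is onto, hence invertible. The triangular system therefore has a polynomial inverse.
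\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{lem:Q} and~\ref{lem:bij}, each $(P,Q,R,G)$ comes from exactly one modulus $\mathfrak m$. We let $A,B$ be the corresponding series, so that $Z_{P,Q,R,G}=\mathcal S(\mathfrak m)$. Statements (1) and (2) follow from Lemma~\ref{lem:prep}, Theorem~\ref{thm:class} and Proposition~\ref{prop:section}. Statement (3) follows from (i), (ii) and Lemmas~\ref{lem:Q} and~\ref{lem:bij}. Statement (4) holds because $a=0$ is equivalent to $Q=0$.
\end{proof}

\section{Strip forms}\label{sec:strip}

\subsection{Weighted algebras and the linearized equation}

Put $b_0:=2|\mu|+1$. For an integer $s\ge b_0$ and real numbers $b\ge b_0$, $\rho>0$, consider the weight
\[
w_{s,b,\rho}(j,l):=s^{-j/k}\rho^{\,l}\exp\bigl(b\,|j/s-l|\bigr)
\]
and the norms
\[
\|f\|:=\sum|f_{j,l}|\,w_{s,b,\rho}(j,l),\qquad\|f\|_*:=\sum(1+l)|f_{j,l}|\,w_{s,b,\rho}(j,l).
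\]
The weight is submultiplicative, so the series with $\|f\|<\infty$ form a Banach algebra. We have
\begin{equation}\label{eq:basic}
\|x\|=s^{-1/k}e^{b/s},\qquad\|y\|=\rho e^b,\qquad|f|_{s,\rho}\le\|f\|,\qquad\|\partial_yf\|\le\rho^{-1}e^b\|f\|_* .
\end{equation}

For $d\in\{0,1\}$ let $L_dF:=X_0\cdot F-d\lambda F$. Writing $n:=l-d$, we have
\[
L_d(x^jy^l)=\bigl(n+(j+n\mu)x^k\bigr)x^jy^l .
\]
Let $\mathcal E_{d,s}$ be the space of convergent series involving only monomials $x^jy^l$ with $n\ne0$ and $s|n|<j\le s|n|+k$. Thus $\mathcal E_{1,\sigma}$ is the space of the series $N$ of Definition~\ref{def:strip}, and $\mathcal E_{0,\sigma}$ is the space of the series $xG(x,x^\sigma y)$ with $G\in\NF$.

\begin{lem}\label{lem:linear}
Every $g=O(x^{k+1})$ with $\|g\|<\infty$ can be written $g=L_dF+M$, where $F=O(x)$, $M\in\mathcal E_{d,s}$ and
\[
\|F\|_*+\|M\|\le Cs\,\|g\| .
\]
The constant $C$ depends only on $k$, $\mu$ and $b$. The decomposition is unique among convergent series. We write $F=K_sg$ and $M=\Pi_sg$.
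\end{lem}

\begin{proof}
We treat each power $y^l$ separately and omit the index $l$. The equations are
\begin{equation}\label{eq:rec}
nF_i+(i-k+n\mu)F_{i-k}+M_i=g_i ,
\end{equation}
with $F_i=0$ for $i\le0$. Put $c:=s|n|$ and $v_j:=s^{-j/k}\rho^{\,l}e^{b|j-c|/s}$. Since $\bigl||n|-l\bigr|\le1$, the weights $v_j$ and $w_{s,b,\rho}(j,l)$ agree up to a factor $e^{b}$. Write $\|\cdot\|_v$ for the $\ell^1$ norm with weight $v$.

If $n=0$, the only solution is $F_j=g_{j+k}/j$ for $j\geq1$. Since $v_j\le sv_{j+k}$, it satisfies $\|F\|_v\le s\|g\|_v$.

Let $n\ne0$. For $j+k\le c$ we have $|j+n\mu|\le|n|\,se^{|\mu|/s}$ and $v_{j+k}/v_j=s^{-1}e^{-bk/s}$. For $j\ge c$ we have $|j+n\mu|\ge|n|(s-|\mu|)\ge|n|\,se^{-2|\mu|/s}$ and $v_{j+k}/v_j=s^{-1}e^{bk/s}$. As $b\ge2|\mu|+1$, this gives
\begin{equation}\label{eq:dom}
\begin{aligned}
|j+n\mu|\,v_{j+k}&\le e^{-1/s}\,|n|\,v_j&&\text{if }j+k\le c,\\
|n|\,v_j&\le e^{-1/s}\,|j+n\mu|\,v_{j+k}&&\text{if }j\ge c .
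\end{aligned}
\end{equation}
Take as unknowns $\hat F_j:=nF_j$ for $j\le c$, and $\hat F_{j+k}:=(j+n\mu)F_j$ for $j>c$. The equations \eqref{eq:rec} in which $M_i$ does not occur become
\[
\hat F_i+\frac{i-k+n\mu}{n}\hat F_{i-k}=g_i\quad(i\le c),\qquad
\hat F_i+\frac{n}{i+n\mu}\hat F_{i+k}=g_i\quad(i>c+k).
\]
By \eqref{eq:dom}, this system is the identity plus an operator of norm at most $e^{-1/s}$. It therefore has a solution with $\|\hat F\|_v\le(1-e^{-1/s})^{-1}\|g\|_v\le2s\|g\|_v$. The second line of \eqref{eq:dom} then gives $|n|\,\|F\|_v\le2s\|g\|_v$.

The $k$ remaining equations define $M$. For these indices $|i-k+n\mu|\,v_i\le2e^{bk}|n|\,v_{i-k}$, so $\|M\|_v\le Cs\|g\|_v$. Since $1+l\le3\max(1,|n|)$, summing over $l$ proves the estimate.

For uniqueness let $g=0$ and $n\neq0$. Then $F_j=0$ for $j\le c$ by induction. For $j>c$ we have $F_{j+k}=-(j+n\mu)F_j/n$ with $j+n\mu\neq0$. This forces factorial growth unless all these $F_j$ vanish. Hence $F=0$ and $M=0$.
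\end{proof}

\subsection{Construction of the normal form}

We prove part (1) of the Strip Theorem. Take $Z=U(X_0+g\partial_y)$ as in Lemma~\ref{lem:prep}, and put $h:=1/U-1/P$. Let $b=b_0$. Fix $\rho$ so small that $g$ and $h$ converge absolutely for $|y|\le4\rho e^b$ and small $|x|$. We use the norms with $s=\sigma$. The constants implied in $O(\cdot)$ below depend on $Z$ and $\rho$, but not on $\sigma$.

The map $(x,y+F)$ pulls $X_0+g\partial_y$ back to $X:=X_0+N\partial_y$ if and only if
\[
L_1F+N=g(x,y+F)-N\,\partial_yF .
\]
We look for a fixed point of
\[
(F,N)\longmapsto(K_\sigma,\Pi_\sigma)\bigl(g(x,y+F)-N\partial_yF\bigr)
\]
in the ball $\|F\|_*+\|N\|\le\sigma^{-2}$, with $F=O(x)$ and $N\in\mathcal E_{1,\sigma}$. For large $\sigma$ we have $\|y+F\|\le2\rho e^b$ on this ball, and the argument of $(K_\sigma,\Pi_\sigma)$ is $O(x^{k+1})$.

Since $g=O(x^{4k})$ and $\|x\|^{4k}=O(\sigma^{-4})$, the term $g(x,y+F)$ has norm and Lipschitz constant $O(\sigma^{-4})$. By \eqref{eq:basic}, the term $N\partial_yF$ has norm $O(\sigma^{-4})$ and Lipschitz constant $O(\sigma^{-2})$. By Lemma~\ref{lem:linear}, our map takes values of norm $O(\sigma^{-3})$ and has Lipschitz constant $O(\sigma^{-1})$. For large $\sigma$ it has a fixed point, and
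\[
|N|_{\sigma,\rho}\le\|N\|=O(\sigma^{-3})\le\rho\,\sigma^{-2}.
\]

Now $Z$ is conjugate to $U_1X$, where $1/U_1=1/P+h_1$ and $h_1:=h(x,y+F)$. The series $h_1$ is $O(x^{k+1})$ and has finite norm. The affine map $T\mapsto K_\sigma(h_1-N\partial_yT)$, with $d=0$, has Lipschitz constant $O(\sigma^{-2})$ for $\|\cdot\|_*$. Its fixed point satisfies
\[
X\cdot T=h_1-M,\qquad M:=\Pi_\sigma(h_1-N\partial_yT)\in\mathcal E_{0,\sigma},\qquad|M|_{\sigma,\rho}<\infty .
\]
By \eqref{eq:time}, the field $U_1X$ is conjugate to $(1/P+M)^{-1}X$, which is a reduced strip form. \qed

\subsection{A rigidity lemma}

A conjugacy between two strip forms is only a germ, and need not have finite norm at slope $\sigma$. It does have small norm at a very large slope $s$. We lower $s$ one unit at a time.

\begin{lem}\label{lem:rigid}
There is $\sigma_0=\sigma_0(k,\mu)\ge2k$ with the following property. Let $\sigma\ge\sigma_0$, $d\in\{0,1\}$ and $|c|\le1$. Let $N,N'\in\mathcal E_{1,\sigma}$ and $h\in\mathcal E_{d,\sigma}$ all have norm $|\cdot|_{\sigma,1}$ at most $2\sigma^{-2}$. If a germ $F=O(x)$ satisfies
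\[
L_dF=\mathcal R(F):=h+N'(x,cy+F)-N'(x,cy)-N\partial_yF,
\]
then $F=0$ and $h=0$.
\end{lem}

\begin{proof}
Put $b_1:=b_0+3$, $\rho_1:=\frac14e^{-2b_1}$ and $\rho_0:=e^{-3}\rho_1$. Assume $\sigma\ge\max(2k,b_0)$. We consider the norms attached to $(s,b,\rho)$ with $s\ge\sigma$, $b\in\{b_0,b_1\}$ and $\rho\le\rho_1$. Let $\mathcal B(s,b,\rho)$ be the ball $\{\tilde F=O(x):\|\tilde F\|_*\le\rho\}$.

\emph{Step 1: contraction.} Let $f$ be one of $h$, $N$, $N'$. Its exponents satisfy $2k\le\sigma<j\le\sigma(l+2)$, so
\[
\|x\|^j\le\sigma^{-j/k}(\sigma/s)^2e^{b(l+2)} .
\]
Hence on the ball $\|Y\|\le\frac12e^{-b}$, the map $Y\mapsto f(x,Y)$ is bounded by $2e^{2b}s^{-2}$ and has Lipschitz constant at most $2e^{3b}s^{-2}$. That ball contains $y$, and it contains $cy+\tilde F$ for $\tilde F\in\mathcal B(s,b,\rho)$.

By \eqref{eq:basic} and Lemma~\ref{lem:linear}, there is $C_1=C_1(k,\mu)$ such that on $\mathcal B(s,b,\rho)$ the map $K_s\mathcal R$ takes values of norm $\|\cdot\|_*\le C_1/s$ and has Lipschitz constant at most $C_1/(s\rho)$. It is therefore a contraction of that ball whenever $s\rho\ge2C_1$. We take $\sigma_0:=\max(2k,b_0,2C_1/\rho_0)$.

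For $s\ge\sigma$, let $F_s$ be the fixed point in $\mathcal B(s,b_1,\rho_1)$; its norm is at most $C_1/s$. The weights increase with $b$ and $\rho$. So $F_s$ is also the only fixed point in $\mathcal B(s,b_0,\rho)$, provided $2C_1/s\le\rho\le\rho_1$. By the uniqueness in Lemma~\ref{lem:linear}, the given germ satisfies $F=K_s\mathcal R(F)$ as soon as it lies in such a ball, and then $F=F_s$.

\emph{Step 2: large slopes.} Fix $\rho\le\rho_0$ so small that $F$ converges absolutely for $|y|\le2\rho e^{b_0}$ and small $|x|$. Since $F=O(x)$ and $\|x\|\to0$, the norm $\|F\|_*$ attached to $(s,b_0,\rho)$ tends to $0$ as $s\to\infty$. Hence $F=F_s$ for large $s$.

\emph{Step 3: descent.} We claim that $w_{s,b_0,\rho_0}\le w_{s+1,b_1,\rho_1}$. Put $t:=j/(s+1)$. Then $\frac jk\log(1+\frac1s)\le2t$ and, since $s\ge b_0$, we have $b_0|j/s-l|\le b_0|t-l|+t$. So the logarithm of the ratio of the two weights is at most $3t-3l-3|t-l|\le0$, as claimed.

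If $F=F_{s+1}$ with $s\ge\sigma$, it follows that the norm $\|F\|_*$ attached to $(s,b_0,\rho_0)$ is at most $C_1/(s+1)\le\rho_0$. Hence $F=F_s$. By induction $F=F_\sigma$.

Finally $\mathcal R(0)=h$ lies in $\mathcal E_{d,\sigma}$, so $K_\sigma\mathcal R(0)=0$ and $F_\sigma=0$. Thus $F=0$, and $h=L_d0=0$.
\end{proof}

\subsection{Uniqueness}

The reduction to fibered conjugacies is classical \cite{MR}. We prove it in the precise form we need.

\begin{lem}\label{lem:fiber}
Let $X=X_0+N\partial_y$ and $X'=X_0+N'\partial_y$, with $N,N'=O(x^{2k+1})$. Suppose that $\Psi^*X'=WX$ for a germ of a biholomorphism $\Psi$ and a unit $W$. Then $\Psi=\Theta\circ\Phi_X^T$ for some germ $T$, where $\Theta=(\alpha x,\phi(x,y))$, $\alpha^k=1$ and $\Theta^*X'=X$.
\end{lem}

\begin{proof}
Write $\Psi=(\psi_1,\psi_2)$, so that
\begin{equation}\label{eq:conj}
W\,X\cdot\psi_1=\psi_1^{k+1},\qquad W\,X\cdot\psi_2=\lambda(\psi_1)\psi_2+N'\circ\Psi .
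\end{equation}
The components of $X$ generate the ideal $(x^{k+1},y)$, and so do those of $X'$. This ideal is therefore preserved by $\Psi$. Hence $\psi_2(x,0)=O(x^{k+1})$, and $\partial_x\psi_1$ and $\partial_y\psi_2$ are units.

On $\{x=0\}$ the first equation reads $Wy\,\partial_y\psi_1=\psi_1^{k+1}$. Comparing orders gives $\psi_1(0,y)=0$. Thus $\psi_1=xp$ with $p$ a unit, and the same equation gives $p(x,y)=p(x,0)+O(x^k)$.

Let $q(x):=\psi_1(x,0)$. Differentiating the second equation with respect to $y$ at $y=0$ gives $W(x,0)\lambda(x)=\lambda(q)+O(x^{k+1})$, so $W(x,0)=1+O(x^k)$. The first equation at $y=0$ now yields $q'q^{-k-1}=x^{-k-1}+O(x^{-1})$. The derivative of the meromorphic function $q^{-k}-x^{-k}$ has at most a simple pole, so this function is holomorphic.

It follows that $p^{-k}=1+O(x^k)$, and that $T:=(x^{-k}-\psi_1^{-k})/k$ is holomorphic. With $\alpha:=p(0,0)$ we get
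\[
x\circ\Phi_X^T=x(1-kTx^k)^{-1/k}=\psi_1/\alpha .
\]
So $\Theta:=\Psi\circ(\Phi_X^T)^{-1}$ has first component $\alpha x$. The field $\Theta^*X'$ is a multiple of $X$ with the same $\partial_x$-component, hence equals $X$.
\end{proof}

We now prove part (2) of the Strip Theorem. Let $Z=UX$ and $Z'=U'X'$ be reduced strip forms of slope $\sigma\ge\sigma_0$, with $\Psi^*Z'=Z$. Write $\Psi=\Theta\circ\Phi_X^T$ as in Lemma~\ref{lem:fiber}.

We first show that $\Theta\in\Aut$. After composing it on both sides with elements of $\Aut$, we may assume that $\alpha=1$ and that both forms are reduced with $\rho=1$. On $\{x=0\}$ we have $y\,\partial_y\phi=\phi$, so $\phi=cy+F$ with $F=O(x)$. Exchanging $X$ and $X'$ if necessary, we may assume $|c|\le1$. The relation $\Theta^*X'=X$ reads
\[
L_1F=N'(x,cy+F)-cN-N\partial_yF .
\]
Lemma~\ref{lem:rigid} applies with $h:=N'(x,cy)-cN$, and gives $F=0$.

Replacing $Z'$ by $\Theta^*Z'$, we may now assume that $X'=X$ and $\Psi=\Phi_X^T$. Then $U'\circ\Psi=(1+X\cdot T)\,U$. The germ
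\[
S(p):=\int_0^{T(p)}\frac{\dd t}{U'(\Phi_X^t(p))}
\]
satisfies $\Psi=\Phi^S_{Z'}$ and
\[
X\cdot S=\frac{1+X\cdot T}{U'\circ\Psi}-\frac1{U'}=\frac1U-\frac1{U'} .
\]
On $\{y=0\}$ the left-hand side is $O(x^{k+1})$, so the polynomials $P$ of $Z$ and $Z'$ coincide. Therefore $h:=1/U-1/U'$ lies in $\mathcal E_{0,\sigma}$.

Take the smaller of the two radii for which $Z$ and $Z'$ are reduced, and rescale $y$ so that it equals $1$. Then $|N|_{\sigma,1}\le\sigma^{-2}$ and $|h|_{\sigma,1}<\infty$. On $\{x=0\}$ we have $y\,\partial_yS=0$, so $F:=S-S(0)$ is $O(x)$. It satisfies $L_0F=h-N\partial_yF$. We multiply $(F,h)$ by a small constant and apply Lemma~\ref{lem:rigid} with $d=0$ and $N'=0$. This shows that $h=0$ and that $S$ is constant. \qed

\section{Fixed monomial families}\label{sec:fixed}

\subsection{Proof of the Versality Theorem}

The orbital step follows the gluing method of \cite{Lor}. Start from Lemma~\ref{lem:prep} and substitute $y+x^k$ for $y$. We obtain $Z=UX$ with
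\[
X=x^{k+1}\partial_x+b\,\partial_y,\qquad b=x^k+\lambda y+O(x^{k+1}),\qquad h:=\frac1U-\frac1P=O(x^{k+1}).
\]
Choose $r>0$ such that $b$ and $h$ are holomorphic near $\{|x|\le r\}\times\{0\}$, and $b(x,0)/x^k$ has no zero on this disc. Let $\mathcal A:=\{r/2<|x|<r\}$.

The field $X$ is transverse to $\{y=0\}$ along $\overline{\mathcal A}$. So near $\overline{\mathcal A}\times\{0\}$ there is a unique holomorphic $\eta$ with $X\cdot\eta=x^k$ and $\eta(x,0)=0$. The pair $(x,\eta)$ is a system of coordinates, in which $X=x^k(x\partial_x+\partial_\eta)$. We use it to glue a neighborhood of $\{|x|<r,\ y=0\}$ to a neighborhood of $\{r/2<|x|\le\infty,\ \eta=0\}$. The result is a germ of a surface along a curve $\Gamma$, with a map $x$ to $\mathbb P^1$ that restricts to an isomorphism on $\Gamma$. The normal bundle of $\Gamma$ has transition function $\partial_y\eta(x,0)=x^k/b(x,0)$. This function extends to a unit on the disc, so the normal bundle is trivial.

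By Kodaira's theorem \cite{Kod}, a compact submanifold whose normal bundle $\mathcal N$ has $H^1(\mathcal N)=0$ belongs to a holomorphic family whose tangent space is mapped isomorphically onto $H^0(\mathcal N)$. Here $H^0(\mathcal N)$ is spanned by a nowhere vanishing section. The deformations of $\Gamma$ are therefore the fibers of a submersion $Y$, and $(x,Y)$ identifies a neighborhood of $\Gamma$ with $\mathbb P^1\times(\C,0)$. We normalize $Y$ by $Y(0,y)=y$.

The field $x^{-k}X$ is holomorphic at $x=\infty$. Hence $\tilde b(x,Y):=X\cdot Y$ is a polynomial of degree at most $k$ in $x$. We have
\[
\tilde b(x,Y(x,y))=x^{k+1}\partial_xY+b\,\partial_yY .
\]
Setting $x=0$ gives $\tilde b(0,Y)=Y$. Setting $y=0$ gives $\tilde b(x,0)=x^k+O(x^{k+1})$, so $\tilde b(x,0)=x^k$. Differentiating with respect to $y$ at $y=0$, and using $\partial_y^2Y=O(x)$, gives $\partial_Y\tilde b(x,0)=\lambda+O(x^{k+1})$, so $\partial_Y\tilde b(x,0)=\lambda$. Therefore $\tilde b=x^k+\lambda Y+xYR(x,Y)$ with $R\in\NF$.

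We now work in the coordinates $(x,Y)$. For $x\in\mathcal A$ and small $Y$, solve $X\cdot T=h$ with $T(x,0)=0$. Split the Laurent series of $T$ in $x$ as $T_++T_-$, where $T_+$ collects the positive powers. The function
\[
M:=h-X\cdot T_+=X\cdot T_-
\]
is entire in $x$ and is $O(|x|^k)$ at infinity, so it is a polynomial of degree at most $k$ in $x$. It vanishes on $\{x=0\}$. On $\{Y=0\}$ it equals $h-x^k\partial_YT_+=O(x^{k+1})$, so it vanishes there too. Thus $M=xG$ with $G\in\NF$. Since $X\cdot T_+=1/U-(1/P+xG)$ near the origin, \eqref{eq:time} ends the proof. \qed

\subsection{Proof of the Obstruction Theorem}

The proof rests on the following construction.

\begin{prop}\label{prop:cancel}
Let $m\ge1$ and $\sigma\ge0$ be integers. For $n\ge1$, let $j$ be the integer with $\sigma n<j\le\sigma n+k$ for which $D:=(j+mn)/k$ is an integer. For every large $n$ there is $c\in\C$ such that
\begin{equation}\label{eq:abel}
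x^{k+1}y'=\lambda y-x^m+c\,x^jy^{n+1}
\end{equation}
has a convergent solution $y=x^m(1+O(x^k))$.
\end{prop}

\begin{proof}
Put $\gamma:=(m-\mu)/k$, $\zeta:=kDx^k$ and $y=x^mw(\zeta)$. Equation \eqref{eq:abel} becomes
\[
\Lambda w:=w-\frac\zeta D(\gamma+\zeta\partial_\zeta)w=1-c\,(kD)^{-D}\zeta^Dw^{n+1}.
\]
Let $p_i:=\gamma(\gamma+1)\cdots(\gamma+i-1)/D^i$, with $p_0=1$, and let $w_0:=\sum_{i<D}p_i\zeta^i$. Then $\Lambda w_0=1-p_D\zeta^D$. We set
\[
w=w_0+p_D\zeta^Dv,\qquad c=(kD)^Dp_D\,t,\qquad d_i:=1+\frac{\gamma+i}D .
\]
It suffices to find $t\in\C$ and a convergent series $v=\sum v_i\zeta^i$ such that, with $v_{-1}=0$,
\begin{equation}\label{eq:v}
v_i-d_{i-1}v_{i-1}=g_i\quad(i\ge0),\qquad\text{where }g:=1-t\,w^{n+1}.
\end{equation}

We work in the Banach algebra with norm $\|g\|:=\sum|g_i|2^i$. For large $n$ we have $|d_i|\ge\frac34$ for all $i$. Define
\[
\ell(g):=\sum_{l\ge0}\frac{g_l}{d_0\cdots d_{l-1}},\qquad(Kg)_i:=-\sum_{l>i}\frac{g_l}{d_i\cdots d_{l-1}} .
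\]
Then $\|\ell\|\le1$, $\|K\|\le2$, $\ell(1)=1$ and $K1=0$. If $\ell(g)=0$, the series $v=Kg$ satisfies the recurrence in \eqref{eq:v}. Writing $W(v):=w^{n+1}$, we are reduced to solving
\begin{equation}\label{eq:vfix}
v=-\frac{K\,W(v)}{\ell(W(v))},\qquad t=\frac1{\ell(W(v))} .
\end{equation}

For $2\le i\le D$, Stirling's formula gives
\[
|p_i|\,2^i\le C\,i^{|\gamma|+1}\Bigl(\frac{2i}{eD}\Bigr)^i\le C\,D^{-2}\,i^{|\gamma|+3}\Bigl(\frac2e\Bigr)^i .
\]
Hence $\|p_D\zeta^D\|=O(D^{-2})$, and $w=1+\gamma\zeta/D+O(D^{-2})$ uniformly for $v$ in any fixed ball. Let $n\to\infty$, so that $n/D\to k/(\sigma+m)$, and put $\gamma':=k\gamma/(\sigma+m)$. On such a ball $W(v)$ tends uniformly to $e^{\gamma'\zeta}$, and its Lipschitz constant is $O(1/D)$. By dominated convergence $\ell(e^{\gamma'\zeta})\to e^{\gamma'}\ne0$.

For large $n$, the first equation in \eqref{eq:vfix} is therefore a contraction of the ball of radius $1+2\|e^{\gamma'\zeta}\|/|e^{\gamma'}|$. Its fixed point gives the solution.
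\end{proof}

Let $\mathcal E$ be as in the Obstruction Theorem. A divergent member of the family cannot leave $\{y=0\}$ invariant, so $(m,0)\in\mathcal E$ for some $m\ge1$. By hypothesis $\mathcal E$ also contains all $(j,n+1)$ with $n\geq1$ and $\sigma n<j\le\sigma n+k$. The family thus contains the field
\[
X:=X_0+\bigl(-x^m+c\,x^jy^{n+1}\bigr)\partial_y
\]
given by Proposition~\ref{prop:cancel}. Take $n$ so large that $D\ge2$. Subtracting the convergent solution from $y$ turns $X$ into a prepared field which leaves $\{y=0\}$ invariant. So $X$ is a convergent saddle-node with formal orbital modulus $(k,\mu)$.

By Theorem~\ref{thm:ST}, the foliation of $X$ is conjugate to that of some $X_0+xyR(x,x^\sigma y)\partial_y$, which also belongs to the family. The second field leaves $\{y=0\}$ invariant and $X$ does not. Hence no element of $\Aut$ conjugates their foliations. \qed

\end{document}
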